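\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\Z}{\mathbb{Z}}\nc{\Q}{\mathbb{Q}}\nc{\R}{\mathbb{R}}\nc{\C}{\mathbb{C}}
\nc{\g}{\mathfrak{g}}\nc{\h}{\mathfrak{h}}\nc{\z}{\mathfrak{z}}
\nc{\n}{\mathfrak{n}}\nc{\m}{\mathfrak{m}}\nc{\fa}{\mathfrak{a}}
\nc{\fc}{\mathfrak{c}}\nc{\ii}{\mathfrak{i}}\nc{\vv}{\mathfrak{v}}
\nc{\cA}{\mathcal{A}}\nc{\cC}{\mathcal{C}}
\nc{\ad}{\operatorname{ad}}\nc{\Ad}{\operatorname{Ad}}
\nc{\Aut}{\operatorname{Aut}}\nc{\End}{\operatorname{End}}
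\nc{\Hom}{\operatorname{Hom}}

\title[Automorphisms of solvable Lie groups]{Solvable Lie groups without discontinuous automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which connected solvable Lie groups with no complex factor have only continuous automorphisms. This class contains all completely solvable groups and all solvable groups of polynomial growth. We prove that the only obstructions are a centre of positive dimension and certain derivations of the real field. For splittable groups whose roots are all real, or all imaginary, we turn this into a criterion of linear algebra involving the Galois conjugates of the roots. In particular, we obtain a family $G_{a,b}$ of $8$-dimensional groups such that $G_{a,b}$ has a discontinuous automorphism if and only if the real numbers $a$ and $b$ are conjugate over $\Q$.
\end{abstract}

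\maketitle

\section{Introduction}

The problem of deciding when the multiplication of a Lie group determines its topology goes back to Cartan \cite{eC30} and van der Waerden \cite{bW33}, whose work shows that every automorphism of a compact connected semisimple Lie group is continuous. Freudenthal \cite{hF41} extended this to absolutely simple real Lie groups, and the algebraic side of the phenomenon was later explained by Borel and Tits \cite{BT73}. We refer to Kramer \cite{lK11} for the semisimple case, and to \cite{AK16,BHK20} for semidirect products of vector groups with classical groups.

Outside the semisimple world a new obstruction appears. As observed in \cite{BT73,jT74}, the derivations of the field $\R$ produce discontinuous automorphisms of tangent groups such as $\R^3\rtimes \mathrm{SO}(3)$. The analysis of Tits \cite{jT74} concerns perfect groups. At the opposite extreme, both behaviours occur among solvable groups: the affine group of the real line has only continuous automorphisms, while no non-trivial connected nilpotent Lie group has this property. To our knowledge no criterion separating the two cases was available. One difficulty is that a solvable Lie group is usually not algebraic. Its multiplication involves functions such as $\log x$ or $x^{\sqrt2}$, which a derivation has no reason to respect.

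Here we solve the problem for connected solvable Lie groups with no \emph{complex factor} (Definition \ref{D:Complex}). This hypothesis holds whenever each root is real or purely imaginary, so it covers the completely solvable groups and the solvable groups of polynomial growth. It excludes groups such as $\C\rtimes\C^\times$, on which the discontinuous automorphisms of $\C$ can act. We do not settle the problem for groups with a complex factor, nor for groups with a non-trivial Levi subgroup.

In Section \ref{s:Construction} we single out the \emph{admissible} derivations (Definition \ref{D:Adm}). These are matrix-valued derivations of $\R$ subject to a linear condition that is read off from a Cartan subalgebra, and we use them to build automorphisms. In Section \ref{s:Converse} we prove the converse, and so obtain:

\begin{thm}[Theorem \ref{T:Main}]
Let $G$ be a connected solvable Lie group with no complex factor. The following are equivalent:
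\begin{enumerate}
\item Every automorphism of $G$ is continuous.
\item Every isomorphism from $G$ onto a connected Lie group is continuous.
\item The centre of $G$ is discrete and there is no non-zero admissible derivation.
\end{enumerate}
\end{thm}

For instance, these conditions hold for all purely real Heintze groups (Corollary \ref{C:Heintze}). To decide (3) in other cases one must know how a derivation can interact with power functions. In Section \ref{s:Twisted} we show, by the method of Ax \cite{jA71}, that the usual rule $\delta(x^a)=ax^{a-1}\delta(x)$ can be twisted by any automorphism of $\C$.

\begin{thm}[Theorem \ref{T:Twisted}]
For every countable subfield $F$ of $\C$ and every $\tau\in\Aut(\C)$ there is a non-zero derivation $\delta$ of $\C$ such that
\[
\frac{\delta(e^{az})}{e^{az}}=\tau(a)\,\frac{\delta(e^z)}{e^z}\qquad\text{for all $a\in F$ and $z\in\C$.}
\]
\end{thm}

Section \ref{s:Split} deals with splittable Lie algebras $\g=\n\rtimes\fa$, where $\n$ is the nilradical and $\fa$ is abelian and acts semisimply. Applying $\tau$ to the eigenvalues of $\fa$, while leaving $\n$ unchanged, gives a $\g$-module $\g^\tau=\n_\C\rtimes\fa^\tau$. The criterion then no longer mentions derivations.

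\begin{thm}[Theorem \ref{T:Split}]
Let $G$ be a connected solvable Lie group whose Lie algebra is splittable, with roots all real or all imaginary. Every automorphism of $G$ is continuous if and only if $\Hom_\g(\g^\tau,\n_\C)=0$ for every $\tau\in\Aut(\C)$.
\end{thm}

The twist cannot be omitted, and the answer does depend on the arithmetic of the structure constants.

\begin{thm}[Theorem \ref{T:Example}]
There are $8$-dimensional completely solvable Lie groups $G_{a,b}$, for $a>1$ and $b\in\R$, such that $G_{a,b}$ has a discontinuous automorphism if and only if $a$ and $b$ are both transcendental or have the same minimal polynomial over $\Q$. For $a\ne b$, every Lie ring automorphism of the Lie algebra of $G_{a,b}$ is nevertheless $\R$-linear.
\end{thm}

The notation is set up in Section \ref{s:Prelim}. We use freely the basic theory of Lie groups and of Cartan subalgebras, for which see \cite[Chapters III and VII]{nB}.

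\section{Solvable Lie groups}\label{s:Prelim}

Lie groups are real and second countable. Homomorphisms are not assumed to be continuous. We often use that the identity is the only unital ring endomorphism of $\R$, as well as the following standard results (see \cite{nB}, and \cite{aM49} for the last one).

\begin{fact}\label{F:Lie}
Let $H$ be a connected Lie group.
\begin{enumerate}
\item The terms of the derived and lower central series of $H$ are the analytic subgroups attached to the corresponding terms for its Lie algebra.
\item A discrete normal subgroup of $H$ is central and finitely generated.
\item If $H$ is nilpotent, then its exponential map is onto.
\item Every isomorphism between simply connected nilpotent Lie groups has the form $\exp\circ f\circ\log$, where $f$ is an isomorphism of Lie algebras over $\Q$.
\end{enumerate}
\end{fact}

Fix a non-trivial connected solvable Lie group $G$, with Lie algebra $\g$, and a Cartan subalgebra $\fc$ of $\g$. Let $\g=\fc\oplus\vv$ be the Fitting decomposition, so that $[\fc,\vv]=\vv$. Then
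\[
\ii=\vv+[\vv,\vv]=(\ii\cap\fc)\oplus\vv
\]
is the last term of the lower central series of $\g$. Let $\Phi$ be the set of non-zero roots $\alpha:\fc\to\C$. Decompose
\[
\ii_\C=\ii_0\oplus\bigoplus\nolimits_{\alpha\in\Phi}\ii_\alpha
\]
into generalised weight spaces for $\fc$, with projections $\pi_\alpha$. A root $\alpha$ is \emph{real} if $\alpha(\fc)\subset\R$, and \emph{imaginary} if $\alpha(\fc)\subset i\R$.

We write $\Gamma=\End_\g(\ii)$ for the algebra of $\R$-linear endomorphisms of $\ii$ commuting with the action of $\g$. Every $\nu\in\Gamma_\C$ commutes with the $\pi_\alpha$ and satisfies $\nu[x,y]=[\nu x,y]=[x,\nu y]$. In particular, it is zero as soon as it vanishes on $\vv$.

\begin{definition}\label{D:Complex}
A \emph{complex factor} of $G$ is a non-zero direct summand of the $\g$-module $\ii$ which admits a $\g$-invariant complex structure, and in which no real or imaginary root $\alpha\in\Phi$ occurs.
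\end{definition}

The projection onto a direct summand lies in $\Gamma$, so some root from $\Phi$ occurs in every non-zero summand. Hence there is no complex factor if each root is real or imaginary.

Groups whose centre has positive dimension are easily dealt with.

\begin{lemma}\label{L:Centre}
If the centre $\z(\g)$ is non-zero, then $G$ has a discontinuous automorphism.
\end{lemma}
\begin{proof}
Choose $Y\in\z(\g)$ with $\exp Y\neq1$. The universal cover of $G$ maps onto the non-zero real vector space $\g/[\g,\g]$, which has uncountable dimension over $\Q$. So there is a non-zero $\Q$-linear form $\g/[\g,\g]\to\Q$ killing the images of $Y$ and of the countable group $\pi_1(G)$. It induces an epimorphism $h:G\to\Q$ that vanishes on $\exp(\Q Y)$. Then $\theta(g)=g\exp(h(g)Y)$ is an automorphism, whose inverse is given by $-h$. The map $g\mapsto g^{-1}\theta(g)$ is non-constant with countable image, so it is not continuous.
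\end{proof}

Let $\fc_0$ be the intersection of the kernels of the roots, which is an ideal of $\fc$. Let $I$, $C$ and $C_0$ be the analytic subgroups of $G$ with Lie algebras $\ii$, $\fc$ and $\fc_0$.

\begin{lemma}\label{L:Structure}
Assume that $\z(\g)=0$.
\begin{enumerate}
\item The group $I$ is closed, nilpotent and simply connected, and $G=IC$.
\item We have $I\cap C=\exp(\ii\cap\fc)$, and $C$ is its own normaliser.
\item Both $\fc$ and $C_0$ act faithfully on $\ii$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\ii\subset[\g,\g]$, it acts nilpotently on $\g$ by Lie's theorem. Thus $\Ad(I)$ is a closed simply connected unipotent subgroup of $\mathrm{GL}(\g)$. As $\ad$ is injective, the group $I$ is the identity component of the preimage of $\Ad(I)$, and $I\to\Ad(I)$ is a covering, hence an isomorphism. Also $G=IC$, because $\ii$ is an ideal and $\g=\ii+\fc$.

(2) Suppose that $x\in\ii$ and that $\exp x$ normalises $C$. Since $\ad x$ is nilpotent, it is a polynomial in $e^{\ad x}$. So $x$ normalises $\fc$, that is, $x\in\fc$. Both assertions follow.

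(3) The kernel of the action of $\fc$ is an ideal of the nilpotent algebra $\fc$. If it were non-zero, it would contain a non-zero central element of $\fc$, and this element would be central in $\g=\fc+\ii$. Finally, $C_0=\exp\fc_0$, and the exponential is injective on nilpotent operators.
\end{proof}

When $\z(\g)=0$ we identify $\fc$ with its image in $\End(\ii)$, so that $\fc_0$ is the set of nilpotent elements of $\fc$. For $c\in C$ we write $A_c$ for the restriction of $\Ad(c)$ to $\ii$.

\section{The basic construction: admissible derivations}\label{s:Construction}

In this section we assume that $\z(\g)=0$. A \emph{derivation} from $\R$ to a real vector space $V$ is an additive map $D$ with $D(ab)=aD(b)+bD(a)$. It extends to a derivation $\C\to V_\C$ by $D(a+ib)=D(a)+iD(b)$, and the map
\[
\ell_D:\C\to V_\C,\quad z\mapsto e^{-z}D(e^z)
\]
is additive. For a derivation $D:\R\to\Gamma$ and $X\in\fc$, set
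\[
U_X=X-\sum_{\alpha\in\Phi}\alpha(X)\pi_\alpha\qquad\text{and}\qquad L_D(X)=\sum_{\alpha\in\Phi}\ell_D(\alpha(X))\,\pi_\alpha .
\]
Both operators commute with complex conjugation, so they belong to $\End(\ii)$. The first is the nilpotent part of $X$.

\begin{definition}\label{D:Adm}
A derivation $D:\R\to\Gamma$ is \emph{admissible} if $D(a)D(b)=0$ for all $a,b\in\R$ and
\begin{equation}\tag{$*$}
L_D(tX)-tL_D(X)+D(t)U_X\in\fc_0\qquad\text{for all $t\in\R$ and $X\in\fc$.}
\end{equation}
\end{definition}

To obtain an automorphism we need $D$ to kill the structure constants. This can always be arranged.

\begin{lemma}\label{L:Constants}
Let $D$ be a non-zero admissible derivation, let $V$ be the real span of its values, and let $B\subset\R$ be finite. Some non-zero admissible derivation with values in $V$ vanishes on $B$.
\end{lemma}
\begin{proof}
Let $E$ be the space of finitely supported functions $\R\to V^*$, and write $w[x]$ for the function with value $w$ at $x$ and zero elsewhere. The dual of $E$ is the space of all functions $\R\to V$. Since $V\cdot V=0$, such a function is an admissible derivation if and only if it is additive and satisfies the Leibniz rule and $(*)$.

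Expand $\ell_D(z)$ as $e^{-z}(D(\operatorname{Re}e^z)+iD(\operatorname{Im}e^z))$, and test $(*)$ against a basis of the linear forms vanishing on $\fc_0$. The three conditions then say that the function annihilates finitely many families of elements of $E$, each of the form $\sum_{j=1}^n w_j(p)[x_j(p)]$, where $p$ ranges over a Euclidean space and the $w_j$ and $x_j$ are continuous. Let $E_0$ be the span of these generators, and let $E_B$ be the finite-dimensional space of elements supported in $B$.

If the lemma fails, then $E=E_0+E_B$. Fix $w\in V^*$. For real $x$ and $y$ we then have
\[
y=w(D(x))\iff \text{there is $e\in E_B$ with $w[x]-e\in E_0$ and $\langle e,D\rangle=y$.}
\]
For a fixed number of generators, the assertion that $w[x]-e$ equals a given linear combination of them is a Borel condition on $x$, $e$, the coefficients and the parameters. So the graph of $w\circ D$ is analytic, and $w\circ D$ is a Borel function \cite[Theorem 14.12]{aK95}. Being additive, it is $\R$-linear, and it is zero because $D(1)=0$. As $w$ was arbitrary we get $D=0$, a contradiction.
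\end{proof}

The next proof starts from a familiar device: let a field derivation act on coordinates, multiply by an operator of square zero, and add the identity. For tangent groups this is the construction of \cite{BT73,jT74}, and for the Lie rings $\g\ltimes\g^+$ it is that of Loesch and Palac\'in \cite[Lemmas 3.4 and 4.8]{LP23}. Condition $(*)$ is what lets us pass from the Lie ring $\ii$ to the group $G$.

\begin{prop}\label{P:Aut}
If there is a non-zero admissible derivation, then $G$ has a discontinuous automorphism.
\end{prop}
\begin{proof}
Let $D$ be such a derivation and let $\nu_1,\ldots,\nu_k$ be a basis of the span $V$ of its values. Fix a basis $X_1,\ldots,X_r$ of $\fc$ and a basis of $\ii$ adapted to $(\ii\cap\fc)\oplus\vv$. By Lemma \ref{L:Constants} we may assume that $D$ kills the structure constants of $\ii$, the matrix entries of all $\nu_j$, $\pi_\alpha$ and $U_{X_m}$, and the numbers $e^{\alpha(X_m)}$.

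Write $D=\sum_j\delta_j\nu_j$ with derivations $\delta_j:\R\to\R$. Acting on coordinates, each $\delta_j$ is a derivation of the Lie ring $\ii$ and commutes with $\nu_1,\ldots,\nu_k$. Hence
\[
\Delta=\sum\nolimits_j\nu_j\circ\delta_j
\]
is a derivation of the Lie ring $\ii$ which preserves $\ii\cap\fc$. Since $V\cdot V=0$, we have $[\Delta x,\Delta y]=0$ for all $x,y\in\ii$, and
\begin{equation}\label{E:Zero}
\Delta A_c\Delta=0\qquad\text{for all $c\in C$.}
\end{equation}
Thus $1+\Delta$ is a Lie ring automorphism, with inverse $1-\Delta$. If $x$ is a basis vector then $\Delta(tx)=D(t)x$, so $\Delta$ is not continuous. Put
\[
M(c)=\Delta-A_c\Delta A_c^{-1}=\sum\nolimits_j\nu_j\,\delta_j(A_c)A_c^{-1},
\]
where $\delta_j(A_c)$ is computed entry by entry. Note that $M(cc')=M(c)+A_cM(c')A_c^{-1}$.

\medskip\noindent\emph{Claim.} We have $M(c)\in\fc_0$ for every $c\in C$.

\noindent\emph{Proof of Claim.} As $\fc_0$ is an ideal of $\fc$, the elements $c$ with this property form a subgroup. It therefore suffices to treat $c=\exp tX_m$. On $\ii_\alpha$ we have $A_c=e^{t\alpha(X_m)}\exp(tU_{X_m})$, and our choice of $D$ gives
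\[
M(c)=L_D(tX_m)+D(t)U_{X_m}\qquad\text{and}\qquad L_D(X_m)=0 .
\]
Now apply $(*)$. \hfill$\square${\tiny Claim}\medskip

Define $\theta$ on $I$ and on $C$ by
\[
\theta(\exp x)=\exp(x+\Delta x)\qquad\text{and}\qquad\theta(c)=\exp(M(c))\,c .
\]
The first map is an automorphism of $I$, by the Baker--Campbell--Hausdorff formula. By \eqref{E:Zero}, any product of two elements of $M(C)$ is zero, so these elements commute in $\fc_0$. The cocycle identity for $M$ then shows that the second map is an endomorphism of $C$. Moreover,
\begin{equation}\label{E:Conj}
A_{\theta(c)}=(1+M(c))A_c=(1+\Delta)A_c(1-\Delta).
\end{equation}
This implies that $\theta(c)\theta(u)\theta(c)^{-1}=\theta(cuc^{-1})$ for $u\in I$ and $c\in C$. It also implies that the two definitions agree on $I\cap C=\exp(\ii\cap\fc)$, because both values lie in $C_0$ and act in the same way on $\ii$. So $\theta$ extends to an endomorphism of $G=IC$.

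Finally, \eqref{E:Zero} and \eqref{E:Conj} give $M(\theta(c))=M(c)$. Hence the endomorphism built from $-D$ is inverse to $\theta$. The restriction of $\theta$ to $I$ is discontinuous.
\end{proof}

\section{From isomorphisms to derivations}\label{s:Converse}

We now prove the converse. Until the statement of Theorem \ref{T:Main}, assume that $\z(\g)=0$ and that $G$ has no complex factor, and fix an isomorphism $\varphi:G\to H$ onto a connected Lie group. The idea is to transport the scalar multiplication of the Lie algebra $\h$ of $H$ to $\ii$, and to compare it with the given one.

\subsection{A second real structure}
The group $H$ is solvable with countable centre, so Lemma \ref{L:Structure} applies to it. By Fact \ref{F:Lie}, the group $I'=\varphi(I)$ is the analytic subgroup attached to the last term $\ii'$ of the lower central series of $\h$, and $\varphi$ induces an isomorphism $\ii\to\ii'$ of Lie algebras over $\Q$. We use it to identify $\ii'$ with $\ii$. Then $g\in G$ and $\varphi(g)$ act in the same way on $\ii$.

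Let $s(t)$ denote multiplication by $t\in\R$ in $\ii'$. Thus $s:\R\to\End_\Q(\ii)$ is a ring homomorphism. Each $s(t)$ commutes with the action of $G$ and satisfies $s(t)[x,y]=[s(t)x,y]$. We refer to $s$ as the \emph{second structure} on $\ii$.

\begin{lemma}\label{L:Cartan}
The group $C'=\varphi(C)$ is closed and connected, and its Lie algebra $\fc'$ acts faithfully on $\ii$.
\end{lemma}
\begin{proof}
The closure of $C'$ is nilpotent, and $C'$ is self-normalising in it. So $C'$ is closed. The logarithm of $C'\cap I'$ is $\ii\cap\fc$. It is a closed $\Q$-subspace of $\ii'$, hence a real subspace, and so $C'\cap I'$ is connected. The map $C'/(C'\cap I')\to H/I'$ is a continuous bijective homomorphism of Lie groups, hence a homeomorphism. Therefore $C'$ is connected. The kernel of the action of $C$ on $\ii$ is countable by Lemma \ref{L:Structure}, so the same holds for $C'$.
\end{proof}

We identify $\fc'$ with its image in $\End_\Q(\ii)$, and write $\exp'$ for the exponential of operators in the second structure. As $C$ and $C'$ are connected and nilpotent, we have
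\[
\cC:=\{A_c\ |\ c\in C\}=\exp(\fc)=\exp{}'(\fc').
\]
Let $\cA$ be the additive group generated by all $A-1$ with $A\in\cC$. It is closed under products, and its elements are linear for both structures.

For either structure, the set $\cC-1$ is a connected immersed manifold containing $0$. Finitely many of its tangent spaces add up to its real span, so a sum of finitely many copies of $\cC-1$ contains an open subset of that span. Hence \emph{$\cA$ is a real vector space for both structures}, and it contains $\fc$ and $\fc'$.

By Lie's theorem, each element $Y\in\cA$ is nilpotent on $\ii_0$ and has a single eigenvalue $\chi_\alpha(Y)$ on $\ii_\alpha$. The map $\chi_\alpha:\cA\to\C$ is multiplicative and $\R$-linear, and it extends $\alpha$. Choose $X\in\fc$ such that the numbers $e^{\alpha(X)}$, for $\alpha\in\Phi$, are distinct and different from $1$. Each $\pi_\alpha$ is then a polynomial without constant term in $\exp(X)-1$. So $\pi_\alpha\in\cA_\C$, and the projection $\pi=\sum_{\alpha\in\Phi}\pi_\alpha$ onto $\vv$ lies in $\cA$.

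\begin{lemma}\label{L:Nilpotent}
For every $t\in\R$, the operator $s(t)$ lies in $\Gamma$ and $s(t)-t$ is nilpotent.
\end{lemma}
\begin{proof}
The operator $s(t)$ commutes with $\cA$, and in particular with $\lambda\pi$ for all $\lambda\in\R$. So it preserves $\vv$ and is $\R$-linear there. It is then $\R$-linear on $[\vv,\vv]$ as well, and hence $s(t)\in\Gamma$. For $\alpha\in\Phi$, its only eigenvalue on $\ii_\alpha$ is
\[
\sigma_\alpha(t)=\chi_\alpha(s(t)\pi),
\]
and $\sigma_\alpha:\R\to\C$ is a field embedding.

\medskip\noindent\emph{Claim.} If $\alpha$ is real or imaginary, then $\sigma_\alpha(t)=t$ for all $t$.

\noindent\emph{Proof of Claim.} It suffices to show that $\sigma_\alpha$ takes real values. This is clear if $\alpha$ is real. Suppose that $\alpha$ is imaginary. Then $\chi_\alpha(\cA)=\C$, and $\chi_\alpha(s(t)Y)=\sigma_\alpha(t)\chi_\alpha(Y)$. So $\C$ has finite degree over $\sigma_\alpha(\R)$, and $\sigma_\alpha$ extends to an automorphism $\sigma$ of $\C$. The map $\sigma^{-1}\chi_\alpha$ is linear for the second structure. Thus $A\mapsto\sigma^{-1}\chi_\alpha(A\pi)$ induces a continuous homomorphism $C'\to\C^\times$, whose image is $\sigma^{-1}(S^1)$. This image is a proper analytic subgroup of $\C^\times$ containing $-1$, so it is $S^1$. Since the numbers $u+u^{-1}$ with $u\in S^1$ generate the field $\R$, we get $\sigma(\R)\subset\R$. \hfill$\square${\tiny Claim}\medskip

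Let $Z\subset\Gamma$ be the real algebra generated by $s(\R)$. It is commutative and finite-dimensional, so it is a product of local algebras $eZ$, with $e$ idempotent. Suppose that $e(s(t)-t)$ is not nilpotent for some $e$ and $t$. Then $s$ induces an embedding of $\R$ into the residue field of $eZ$ which is not the canonical one, so this field is $\C$. A square root of $-1$ lifts to $eZ$ and gives an invariant complex structure on the direct summand $e\ii$. Moreover, $\sigma_\alpha(t)\ne t$ for every $\alpha\in\Phi$ occurring in $e\ii$. By the claim, $e\ii$ is a complex factor, contrary to our assumption.
\end{proof}

Consequently $Z=\R\oplus J$, where $J$ is the nilpotent ideal generated by the elements $s(t)-t$. Extend $s$ to $\C\to Z_\C$ by $s(i)=i$, and set
\[
\kappa(a)=s(a)-a-\log\bigl(e^{-a}s(e^a)\bigr)\in J_\C\qquad\text{for $a\in\C$.}
\]
The map $\kappa$ is additive and commutes with complex conjugation. Since $Z\cA\subset\cA$, the formula
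\[
\Psi(Y)=Y+\sum_{\alpha\in\Phi}\kappa(\chi_\alpha(Y))\,\pi_\alpha
\]
defines an additive map $\cA\to\cA$. It satisfies $\chi_\alpha\circ\Psi=\chi_\alpha$, so it is bijective, and it fixes the nilpotent elements.

\begin{lemma}\label{L:Psi}
We have $\Psi(\fc)=\fc'$.
\end{lemma}
\begin{proof}
Let $Y\in\cA$ and $a=\chi_\alpha(Y)$. On $\ii_\alpha$ the operator $\Psi(Y)-s(a)$ is nilpotent, and so
\[
\exp{}'\Psi(Y)=s(e^a)\exp\bigl(Y+\kappa(a)-s(a)\bigr)=e^a\exp(Y-a)=\exp Y .
\]
The same holds on $\ii_0$, with $a=0$. Thus $\fc$ and $\Psi^{-1}(\fc')$ have the same image $\cC$ under $\exp$. Two elements of $\cA$ with the same exponential differ by an element of the finitely generated group $\Lambda=\sum_\alpha2\pi i\Z\,\pi_\alpha$. Hence $\fc+\Lambda=\Psi^{-1}(\fc')+\Lambda$. Both $\fc$ and $\Psi^{-1}(\fc')$ are divisible, and a finitely generated abelian group has no non-trivial divisible subgroup. So they are equal.
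\end{proof}

\subsection{The criterion}
We can now state and prove the main result.

\begin{theorem}\label{T:Main}
Let $G$ be a connected solvable Lie group with no complex factor. The following are equivalent:
\begin{enumerate}
\item Every automorphism of $G$ is continuous.
\item Every isomorphism from $G$ onto a connected Lie group is continuous.
\item We have $\z(\g)=0$ and there is no non-zero admissible derivation.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Lemma \ref{L:Centre} and Proposition \ref{P:Aut}. Assume (3), let $\varphi:G\to H$ be an isomorphism, and keep the notation above.

\medskip\noindent\emph{Claim.} The ideal $J$ is zero.

\noindent\emph{Proof of Claim.} Otherwise, as $J$ is nilpotent, there is $\zeta\in Z$ with $\zeta J\neq0$ and $\zeta J^2=0$. Put $D(t)=\zeta(s(t)-t)$. Then $D:\R\to\Gamma$ is a non-zero derivation with $D(a)D(b)=0$, and
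\[
\zeta\kappa(a)=D(a)-\ell_D(a).
\]
By Lemma \ref{L:Psi}, the nilpotent elements of $\fc'$ are exactly those of $\fc$. So $\fc_0$ is a real subspace for both structures, and $Z\fc_0\subset\fc_0$.

Let $X\in\fc$ and $t\in\R$. The element $N=s(t)\Psi(X)-\Psi(tX)$ belongs to $\fc'$ and is killed by every $\chi_\alpha$. Hence $N\in\fc_0$ and $\zeta N\in\fc_0$. On $\ii_\alpha$, with $a=\alpha(X)$, we compute
\begin{align*}
\zeta N&=D(t)X+t\bigl(D(a)-\ell_D(a)\bigr)-\bigl(D(ta)-\ell_D(ta)\bigr)\\
&=\ell_D(ta)-t\ell_D(a)+D(t)(X-a),
\end{align*}
and likewise on $\ii_0$ with $a=0$. So $\zeta N$ is the left-hand side of $(*)$. Thus $D$ is admissible, which contradicts (3). \hfill$\square${\tiny Claim}\medskip

The two structures therefore coincide. It follows that $\varphi$ is continuous on $I$, and that $\fc'=\fc$ by Lemma \ref{L:Psi}. Let $p:\widetilde C\to C$ be the universal cover, and let $\psi:\widetilde C\to C'$ be the continuous homomorphism whose differential is the identity. For $c\in\widetilde C$, the elements $\psi(c)$ and $\varphi(p(c))$ act in the same way on $\ii$. The kernel of the action of $C'$ is discrete, hence central and finitely generated, and $c\mapsto\varphi(p(c))\psi(c)^{-1}$ is a homomorphism into it. As $\widetilde C$ is divisible, this homomorphism is trivial. So $\varphi$ is continuous on $C$. Since multiplication $I\times C\to G$ is a surjective submersion, we conclude that $\varphi$ is continuous.
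\end{proof}

To apply the theorem we need one elementary observation.

\begin{lemma}\label{L:Nonlinear}
Let $\delta$ be a derivation of $\C$ and let $a\in\C^\times$. If $t\mapsto\ell_\delta(ta)$ is $\R$-linear on $\R$, then $\delta=0$.
\end{lemma}
\begin{proof}
The hypothesis implies that $\delta$ is bounded on the arc $\gamma=\{e^{ta}\ |\ 0\le t\le1\}$, hence on $\gamma+\gamma$. If $a$ is real, the latter set is an interval. If not, then $\gamma$ has two non-parallel tangents, and $\gamma+\gamma$ has non-empty interior. In both cases the additive map $\delta|_\R$ is bounded on an interval. So it is $\R$-linear, and it is zero because $\delta(1)=0$.
\end{proof}

\begin{cor}\label{C:Heintze}
If $G$ has no complex factor and no non-zero element of $\fc$ is $\ad$-nilpotent, then every isomorphism from $G$ onto a connected Lie group is continuous.
\end{cor}
\begin{proof}
We have $\z(\g)\subset\fc_0=0$. Let $D$ be admissible, fix $\alpha\in\Phi$, and choose $X\in\fc$ with $a=\alpha(X)\neq0$. Let $W\subset\End(\ii_\alpha)$ be the complex span of the restrictions of the values of $D$. By $(*)$, the restriction of $\ell_D(ta)-t\ell_D(a)$ lies in $WU_X$ for all $t$. So, by Lemma \ref{L:Nonlinear}, every linear form that vanishes on $WU_X$ vanishes on $W$. Thus $W\subset WU_X$, and $W=0$ because $U_X$ is nilpotent. Hence the values of $D$ vanish on $\vv$, and $D=0$.
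\end{proof}

This applies to the purely real Heintze groups, whose Lie algebras are the $\n\rtimes\R X$ with all eigenvalues of $X$ on $\n$ real and positive. It applies as well to the factor $AN$ in the Iwasawa decomposition of any non-compact semisimple Lie group.

\begin{remark}
The hypothesis on complex factors cannot be dropped from Theorem \ref{T:Main}. The group $\C\rtimes\C^\times$ satisfies (3), by the proof of Corollary \ref{C:Heintze}, but all automorphisms of the field $\C$ act on it.
\end{remark}

\section{Twisted derivations}\label{s:Twisted}

Here we construct the derivations needed in the last section. We use two known results. The first is \cite[Lemma 4]{jA71}; see also \cite[Proposition 4]{mR76}.

\begin{fact}\label{F:Ax}
Let $K\subset E$ be fields of characteristic $0$. Let $y_1,\ldots,y_m\in E^\times$, and let $b_1,\ldots,b_m\in K$ be linearly independent over $\Q$. If $\sum_h b_h\,dy_h/y_h=0$ in $\Omega_{E/K}$, then every $y_h$ is algebraic over $K$.
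\end{fact}

Kirby \cite[Theorem 1.1]{jK10} proved that exponential algebraic closure agrees with the closure operator defined by the derivations that respect $\exp$. In $\C$ the exponential algebraic closure of a countable set is countable, and so:

\begin{fact}\label{F:Kirby}
For every countable $B\subset\C$ there is a non-zero derivation $\partial$ of $\C$ which vanishes on $B$ and satisfies $\partial(e^z)=e^z\partial(z)$ for all $z$.
\end{fact}

Let $k$ be an algebraically closed subfield of $\C$, and fix $x\in(\C^\times)^n$. For $l\in k^n$ set $\omega_l=\sum_j l_j\,dx_j/x_j\in\Omega_{\C/k}$. For a $k$-subspace $L\subset k^n$, let $r(L)$ be the dimension of the complex span of $\{\omega_l\ |\ l\in L\}$. We show that $r$ is determined by its values on subspaces defined over $\Q$. The argument is adapted from \cite{jA71}, and the formula is close in spirit to Zilber's predimension for raising to powers \cite{bZ03}.

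\begin{lemma}\label{L:Rank}
We have
\[
r(L)=\min_P\bigl(r(P)+\dim L-\dim(L\cap P)\bigr),
\]
where $P$ ranges over the subspaces of $k^n$ defined over $\Q$. In particular, $r(\tau L)=r(L)$ for every $\tau\in\Aut(k)$ acting on coordinates.
\end{lemma}
\begin{proof}
The inequality $\le$ is clear. Let $\mathcal D$ be the space of $k$-derivations of $\C$ that annihilate $\omega_l$ for all $l\in L$, and let $K$ be the intersection of their kernels. It is an algebraically closed field containing $k$. The span $\mathcal R$ of these forms $\omega_l$ is the annihilator of $\mathcal D$. So it contains the span $\mathcal K$ of $dK$, and $\Omega_{\C/k}/\mathcal K=\Omega_{\C/K}$.

Let $P$ be the $k$-span of the vectors $p\in\Z^n$ for which $x^p=\prod_j x_j^{p_j}$ lies in $K$. Then $r(P)\le\dim\mathcal K$. Let $l_1,\ldots,l_m\in L$ lift a basis of $L/(L\cap P)$. It suffices to prove that $\omega_{l_1},\ldots,\omega_{l_m}$ are linearly independent in $\Omega_{\C/K}$, since then $r(L)=\dim\mathcal R\ge r(P)+m$.

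Otherwise, take a shortest relation $\sum_jc_j\omega_{l_j}=0$, with one coefficient equal to $1$. Each $\partial\in\mathcal D$ acts on $\Omega_{\C/K}$ by the Lie derivative
\[
u\,dv\mapsto\partial(u)\,dv+u\,d(\partial v).
\]
This sends $\omega_{l_j}$ to $d\langle\omega_{l_j},\partial\rangle=0$. Hence $\sum_j\partial(c_j)\omega_{l_j}=0$, and by minimality all $c_j$ lie in $K$. Write $\sum_jc_jl_j=\sum_hb_hp_h$, with $p_h\in\Z^n$ and with $b_h\in K$ linearly independent over $\Q$. By Fact \ref{F:Ax}, each $x^{p_h}$ lies in $K$. So $\sum_jc_jl_j$ belongs to $P\otimes_kK$, contradicting the choice of the $l_j$.

The last assertion follows because $\tau P=P$ whenever $P$ is defined over $\Q$.
\end{proof}

\begin{theorem}\label{T:Twisted}
For every countable subfield $F$ of $\C$ and every $\tau\in\Aut(\C)$ there is a non-zero derivation $\delta$ of $\C$ such that $\ell_\delta(az)=\tau(a)\ell_\delta(z)$ for all $a\in F$ and $z\in\C$.
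\end{theorem}
\begin{proof}
Choose a countable algebraically closed field $k\supset F$ with $\tau(k)=k$. Let $\partial$ be given by Fact \ref{F:Kirby} for $B=k$, and choose $z_0$ with $\partial(z_0)\neq0$. Write $\lambda(z)=e^{-z}d(e^z)\in\Omega_{\C/k}$. Linear forms on $\Omega_{\C/k}$ are the same as $k$-derivations of $\C$. So it suffices to show that $\lambda(z_0)$ is not in the span of the forms $\lambda(az)-\tau(a)\lambda(z)$, for $a\in F$ and $z\in\C$.

Suppose that it is a linear combination of $\lambda(a_jz_j)-\tau(a_j)\lambda(z_j)$, for $1\le j\le m$. Consider
\[
x=(e^{z_0},e^{z_1},\ldots,e^{z_m},e^{a_1z_1},\ldots,e^{a_mz_m}),
\]
and denote the standard basis of $k^{2m+1}$ by $u_0,\ldots,u_{2m}$. Let $L$ be spanned by the vectors $u_{m+j}-a_ju_j$, and let $L^+=L+ku_0$. Our supposition says that $r(\tau L^+)=r(\tau L)$. By Lemma \ref{L:Rank} we get $r(L^+)=r(L)$, so $\lambda(z_0)$ is a linear combination of the forms $\lambda(a_jz_j)-a_j\lambda(z_j)$. This is impossible, since $\partial$ annihilates these forms and takes the value $\partial(z_0)$ on $\lambda(z_0)$.
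\end{proof}

\section{Splittable groups}\label{s:Split}

A solvable Lie algebra is \emph{splittable} if $\g=\n\rtimes\fa$, where $\n$ is the nilradical and $\fa$ is an abelian subalgebra acting semisimply. Let $\n_0$ be the centraliser of $\fa$ in $\n$. Then $\fc=\fa\oplus\n_0$ is a Cartan subalgebra with $\fc_0=\n_0$, and the roots are the weights of $\fa$.

For $S\in\fa$ and $\tau\in\Aut(\C)$, let $S^\tau$ be the derivation of $\n_\C$ which acts on the weight space of $\alpha$ as the scalar $\tau(\alpha(S))$. Let $\fa^\tau$ be the complex span of these derivations, and set
\[
\g^\tau=\n_\C\rtimes\fa^\tau .
\]
Both $\g^\tau$ and $\g^{\mathrm{id}}=\g_\C$ are ideals of $\n_\C\rtimes(\fa_\C+\fa^\tau)$. Thus $\g^\tau$ is a complex $\g$-module, whose zero weight space is $\fc^\tau=\fa^\tau\oplus\n_{0,\C}$. Module homomorphisms are taken to be $\C$-linear.

\subsection{An explicit criterion}
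Galois conjugates enter through a linear functional equation. This is the phenomenon found by Dar\'oczy \cite{zD61}: a non-zero additive function with $f(at)=bf(t)$ exists exactly when $a$ and $b$ are conjugate.

\begin{theorem}\label{T:Split}
Let $G$ be a connected solvable Lie group whose Lie algebra is splittable, with roots all real or all imaginary. Then $G$ has a discontinuous automorphism if and only if $\Hom_\g(\g^\tau,\n_\C)\neq0$ for some $\tau\in\Aut(\C)$.
\end{theorem}
\begin{proof}
If $\z(\g)\ne0$, then both conditions hold: use Lemma \ref{L:Centre}, and any non-zero linear map $\g/[\g,\g]\to\z(\g)$. So assume that $\z(\g)=0$. By Theorem \ref{T:Main}, the first condition is equivalent to the existence of a non-zero admissible derivation.

Fix a basis $S_1,\ldots,S_r$ of $\fa$. Write $\alpha(S_m)=\iota a_{m\alpha}$ with $a_{m\alpha}\in\R$, where $\iota=1$ or $\iota=i$. Let $F$ be the field generated by the $a_{m\alpha}$. We let $\fc^\tau$ act on $\ii_\C$, and put
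\[
\mathcal E_\tau=\{\nu\in\Gamma_\C\ |\ \nu\circ X\in\fc_{0,\C}\text{ for all }X\in\fc^\tau\}.
\]

\noindent\emph{Claim 1.} We have $\Hom_\g(\g^\tau,\n_\C)\neq0$ if and only if $\mathcal E_\tau\neq0$.

\noindent\emph{Proof of Claim 1.} A homomorphism $h$ preserves weights. So it maps $\fc^\tau$ into $\fc_{0,\C}$ and restricts to some $\nu\in\Gamma_\C$. For $X\in\fc^\tau$ and $x\in\ii$ we have $\nu[X,x]=[h(X),x]$, that is, $\nu\circ X=h(X)$ as operators. Hence $\nu\in\mathcal E_\tau$, and $\nu$ determines $h$ because $\fc$ acts faithfully.

Conversely, given $\nu\in\mathcal E_\tau$, define $h$ to be $\nu$ on $\vv_\C$ and $X\mapsto\nu\circ X$ on $\fc^\tau$. These formulas agree with $\nu$ on all of $\ii_\C$, so $h$ is equivariant there. For $X\in\fc^\tau$, $Y\in\fc$ and $x\in\vv$ we have
\[
h[Y,X]=[Y,\nu\circ X]\qquad\text{and}\qquad h[x,X]=-\nu(Xx)=[x,h(X)].
\]
So $h$ is a homomorphism. \hfill$\square${\tiny Claim 1}\medskip

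\noindent\emph{Claim 2.} If there is a non-zero admissible derivation $D$, then $\mathcal E_\tau\neq0$ for some $\tau$.

\noindent\emph{Proof of Claim 2.} Let $\nu_1,\ldots,\nu_k$ be a basis of the real span $V$ of the values of $D$. Applied to $X\in\fc_0$, condition $(*)$ gives $V\fc_0\subset\fc_0$. Write $\ell_D(\iota t)=\sum_jf_j(t)\nu_j$, with additive maps $f_j:\R\to\C$. By Lemma \ref{L:Nonlinear}, the $f_j$ are non-zero in
\[
\mathcal M=\Hom_\Q(\R,\C)/\Hom_\R(\R,\C).
\]
We regard $\mathcal M$ as a module over the commutative ring $R=\C\otimes_\Q F$, where $c\otimes a$ sends $f(t)$ to $cf(at)$. Let $\rho$ range over a basis of the linear forms on $\End(\ii_\C)$ that vanish on $\fc_{0,\C}$. Condition $(*)$ for $X=S_m$ says that
\[
\sum_{j=1}^k\Bigl(\sum_{\alpha\in\Phi}\rho(\nu_j\pi_\alpha)\otimes a_{m\alpha}\Bigr)f_j=0\quad\text{in $\mathcal M$, for all $m$ and $\rho$.}
\]
By Cramer's rule, the $k\times k$ minors of this system annihilate the $f_j$. So they lie in a maximal ideal of $R$. Let $K$ be its residue field, and let $E\subset\C$ be the field generated by the numbers $\rho(\nu_j\pi_\alpha)$. The subfield of $K$ generated by the images of $E$ and $F$ is finitely generated over $E$, so it embeds into $\C$ over $E$. This gives an embedding $F\to\C$, which we extend to some $\tau\in\Aut(\C)$, such that the complex matrix with entries $\sum_\alpha\rho(\nu_j\pi_\alpha)\tau(a_{m\alpha})$ has rank less than $k$.

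A non-zero vector $(c_j)$ in its kernel yields $\nu=\sum_jc_j\nu_j\ne0$ with $\nu S_m^\tau\in\fc_{0,\C}$ for all $m$. The $S_m^\tau$ span $\fa^\tau$, so $\nu\in\mathcal E_\tau$. \hfill$\square${\tiny Claim 2}\medskip

It remains to produce an admissible derivation from a non-zero $\nu\in\mathcal E_\tau$. For $\alpha\in\Phi$, some element of $\fa^\tau$ acts as the identity on $\ii_\alpha$. So $\nu$ agrees on $\ii_\alpha$ with an element of $\fc_{0,\C}$, and the same is then true of its complex conjugate $\bar\nu$. By Engel's theorem, all sufficiently long words in $\nu$ and $\bar\nu$ vanish on $\vv_\C$, and hence are zero. Choose a longest word $w$, possibly empty, with $\eta=w\nu\neq0$. Left multiplication by $\nu$ or by $\bar\nu$ preserves $\fc_{0,\C}$, so $\eta\in\mathcal E_\tau$. By maximality $\nu\eta=\bar\nu\eta=0$, and therefore every product of two elements of $\{\eta,\bar\eta\}$ is zero.

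Let $\delta$ be given by Theorem \ref{T:Twisted} for $F(i)$ and $\tau$, and set
\[
D(t)=\delta(t)\,\eta+\overline{\delta(t)}\,\bar\eta\qquad\text{for $t\in\R$.}
\]
This is a derivation into $\Gamma$ with $D(a)D(b)=0$. It is non-zero, after replacing $\delta$ by $i\delta$ if necessary. For $t\in\R$ we have
\[
L_D(tS_m)=\ell_\delta(t)\,\eta S_m^\tau+\overline{\ell_\delta(t)\,\eta S_m^\tau}\in\fc_0 .
\]
Since $L_D$ is additive and vanishes on $\n_0$, it maps $\fc$ into $\fc_0$. Also, for $X\in\fc$ the operator $U_X$ is the component of $X$ in $\n_0$, so $D(t)U_X\in\fc_0$. Thus $(*)$ holds.
\end{proof}

\subsection{A new example}
Our last result shows that the twist in Theorem \ref{T:Split} is necessary. Let $\R[\varepsilon]$ be the ring of dual numbers, and let $\m$ be the Heisenberg Lie algebra over $\R[\varepsilon]$, with basis $x,y,z$ and $[x,y]=z$. For a scalar $c$, let $T_c$ be the $\R[\varepsilon]$-linear derivation which is diagonal in this basis, with eigenvalues $1$, $c$ and $1+c$. Given $a>1$ and $b\in\R$, put $S=T_a$ and $U=\varepsilon T_b$, and define
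\[
\g_{a,b}=\m\rtimes(\R S\oplus\R U).
\]
This Lie algebra has dimension $8$ and trivial centre. It is splittable with real roots, where $\n=\m\oplus\R U$, $\n_0=\R U$ and $\fa=\R S$. Let $G_{a,b}$ be the corresponding simply connected Lie group.

\begin{theorem}\label{T:Example}
The group $G_{a,b}$ has a discontinuous automorphism if and only if $b=\tau(a)$ for some $\tau\in\Aut(\C)$. If $a\neq b$, then every Lie ring automorphism of $\g_{a,b}$ is $\R$-linear.
\end{theorem}
\begin{proof}
Write $\g=\g_{a,b}$ and note that $S^\tau=T_{\tau(a)}$. Let $h:\g^\tau\to\g_\C$ be a homomorphism of $\g$-modules with $h(S^\tau)=cU$ for some $c\in\C$. This is automatic if $h$ takes its values in $\n_\C$. For $u\in\m$ we have $h(S^\tau u)=cUu$. Hence
\[
h(x)=c\,\varepsilon x\qquad\text{and}\qquad\tau(a)h(y)=cb\,\varepsilon y .
\]
From $[h(x),y]=h(z)=[x,h(y)]$ we get $c\,\tau(a)=cb$. If $b\ne\tau(a)$, then $c=0$, and $h$ vanishes on $\m$ because $S^\tau$ is invertible there. Then $h(U)$ lies in $\fc_\C$ and centralises $\m$, so $h=0$.

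If $b=\tau(a)$, then multiplication by $\varepsilon$ on $\m_\C$ is a non-zero element of $\mathcal E_\tau$, since $\varepsilon S^\tau=U$ and $\varepsilon U=0$. The first assertion now follows from Theorem \ref{T:Split} and Claim 1 in its proof.

Suppose that $a\neq b$, and let $f$ be a Lie ring automorphism. For $t\in\R$, the additive map $h_t(X)=f^{-1}(tf(X))$ satisfies $h_t[X,Y]=[h_tX,Y]=[X,h_tY]$. It is $\R$-linear, because $h_t(\lambda X)-\lambda h_t(X)$ is central for all $\lambda\in\R$. As it commutes with $\ad S$, we have $h_t(S)=\mu S+cU$ for some real $\mu$ and $c$. The computation above, for $\tau=\mathrm{id}$ and $h=h_t-\mu$, shows that $h_t$ is the scalar $\mu$. So $t\mapsto h_t$ is a ring endomorphism of $\R$, hence the identity, and $f$ is $\R$-linear.
\end{proof}

For example, every automorphism of $G_{\sqrt2,\sqrt3}$ is continuous, whereas $G_{\sqrt2,-\sqrt2}$ and $G_{e,\pi}$ have discontinuous automorphisms. Both behaviours occur on dense sets of parameters. Therefore the continuity of all automorphisms is not a semialgebraic condition on the structure constants.

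\end{document}
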